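\documentclass[notitlepage,nofootinbib,amssymb]{revtex4-2}
\usepackage{amsfonts,amssymb,mathtools,bm}
\usepackage{hyperref}

\newcommand{\ga}{g_{a\gamma\gamma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\bm{\mathcal{B}}}
\newcommand{\rt}{{\rm t}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{Diabolic and exceptional resonances of black hole quasinormal modes in coupled systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quasinormal modes (QNMs) of a black hole can approach each other near an exceptional point, where their residues diverge, or near a diabolic point, where they stay finite.
We determine which case is realized by the resonance between gravitational and electromagnetic modes in the Einstein-Maxwell-axion theory, which has so far been studied numerically.
For a massless axion and a small charge-to-mass ratio $Q/M$, we derive the position $\ga Q/M=\sqrt{48/[l(l+1)]}$, the width, and the gap of the avoided crossing, and show that it is diabolic.
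The reported $1/Q$ growth of the excitation factors comes from their definition as a determinant, whereas the residues of the Green's matrix remain bounded.
An axion mass changes this conclusion.
For every nonzero mass and every sufficiently large coupling, we show that there is a Reissner-Nordstr\"om black hole at which the two modes merge into a double pole, and we give its mass, charge, and frequency.
The results require three nondegeneracy conditions on the Schwarzschild mode.
We prove them for each overtone at all sufficiently large $l$, and check them against published numerical data for the fundamental $l=2$ mode.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gravitational wave detections~\cite{LIGO} have made the relaxation of a black hole (BH) accessible to observation.
This ringdown signal is governed by quasinormal modes (QNMs), whose frequencies are sensitive to the geometry and to any field that interacts with it~\cite{Review}.
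The strength with which each mode enters the signal is measured by its excitation factor~\cite{Leaver,BertiCardoso}.

Motohashi showed that two Kerr overtones acquire large excitation factors when they pass through an avoided crossing~\cite{Motohashi}.
The origin of this resonance is a nearby exceptional point (EP), at which two frequencies and their mode functions coalesce and the Green's function has a double pole~\cite{Yang,PanossoMacedo}.
EPs have been located numerically for massive scalars on Kerr~\cite{Cavalcante}, for hairy BHs~\cite{Cheng}, and for charged rotating BHs~\cite{ZhaoZi,Destounis}.

With several coupled fields, even fundamental modes can meet.
Takahashi, Motohashi, and Takahashi~\cite{TMT1} defined an excitation factor for such systems by means of determinants, and applied it to a Reissner-Nordstr\"om (RN) BH in the Einstein-Maxwell-axion (EMA) theory.
For $l=2$ they found numerically that the gravity-led and electromagnetic-led (EM-led) modes repel each other at $\ga Q/M\simeq2.8284$, where $\ga$ is the axion-photon coupling.
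The gap scales as $Q$ and the peak of the excitation factor as $1/Q$.
Their time-domain study~\cite{TMT2} found an exchange of character between the two modes, a slower decay for some initial data, and no enhancement of the waveform.
The last two features were interpreted in terms of an EP and a cancellation between enhanced amplitudes.
Related numerical work covers dyonic axion BHs~\cite{Dyonic1,Dyonic2}, mode mixing in parametrized systems~\cite{Macedo}, and Chern-Simons gravity with a potential bump~\cite{Jenks}.
To our knowledge, the EMA resonance has not been derived from the field equations, and no EP has been established in this theory.

In a coupled system there is an alternative to an EP.
Two frequencies can coincide while their mode functions remain independent, which is called a diabolic point.
In this work, we solve the EMA resonance analytically at small charge and obtain two main results.
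First, for a massless axion the resonance is diabolic.
We derive all of the scalings quoted above, and show that the residues of the Green's matrix nevertheless stay bounded, so that there are no large amplitudes to cancel.
Second, an axion mass turns the diabolic point into a true EP.
No tuning of the theory is needed: for any nonzero axion mass and any sufficiently large $\ga$, the EP is reached by choosing the mass and charge of the BH.

Several ingredients are taken from earlier work.
The decoupling of RN perturbations by a constant transformation goes back to Moncrief~\cite{Moncrief}.
First-order frequency shifts, including those of degenerate coupled fields, are the subject of the parametrized formalism~\cite{Cardoso,McManus,Kimura,Hirano}.
The splitting of a diabolic point into EPs by a complex perturbation is known for matrices~\cite{Keck,Kirillov}, and a field mass was used to reach an EP of a single field in Ref.~\cite{Cavalcante}.
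What we add is the identification of the diabolic point of the EMA system, a controlled reduction of the field equations around it, and the proof that the axion mass unfolds it at real parameter values.

Section~\ref{sec:form} introduces the excitation matrix and compares it with the determinant factor.
Section~\ref{sec:app} treats the EMA system, first with a massless and then with a massive axion, and Sec.~\ref{sec:conc} contains our conclusions.
Two technical steps are proved in the appendices.
We set $c=G=4\pi\epsilon_0=1$.

\section{Formulation: Quasinormal modes and excitation matrices in coupled systems}\label{sec:form}

\subsection{Quasinormal modes}

We consider $N$ fields with time dependence $e^{-i\omega t}$ that obey
\begin{align}\label{eq:master}
\cH\vec\Psi=\omega^2\vec\Psi~,\qquad \cH=-\frac{d^2}{dx^2}+\bm V(x)~,
\end{align}
where $x$ is the tortoise coordinate and $\bm V$ is real and symmetric.
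The potential vanishes at the horizon and tends to the matrix of squared field masses at infinity.

To apply perturbation theory, we define QNMs by complex scaling~\cite{AguilarCombes,Simon,Bachelot,SaBarreto}.
Let $\Gamma$ consist of the real interval $[-X,X]$ and the two rays $\pm(X+se^{i\theta})$, $s\geq0$, with $X$ large and $0<\theta<\pi/2$.
We assume that $\bm V$ is analytic in sectors containing these rays and has the same limits there, and we let $\cH$ act on $L^2(\Gamma)$.
The following facts are standard.
The essential spectrum of $\cH$ consists of the rays $m^2+e^{-2i\theta}[0,\infty)$, where $m$ is zero or a field mass.
Between the rightmost ray and the real axis, the spectrum consists of isolated eigenvalues $\omega^2$ of finite multiplicity, and these are the QNMs.
For $|x|,|x'|<X$, the kernel $\bm G(x,x';\omega)$ of $(\omega^2-\cH)^{-1}$ is the analytic continuation of the retarded Green's matrix.
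Any mode with ${\rm Re}\,\omega>0$ is captured by a suitable $\theta$ if the masses are small.

The operator $\cH$ is symmetric with respect to the bilinear form
\begin{align}
(\vec\Psi,\vec\Phi)=\int_\Gamma dz\,\vec\Psi^\rt\vec\Phi~.
\end{align}
We call a QNM simple if its algebraic multiplicity is one.
It can then be normalized by $(\vec\Psi_n,\vec\Psi_n)=1$, and the residue of $\bm G$ is $\vec\Psi_n(x)\vec\Psi_n(x')^\rt/(2\omega_n)$.
A twofold eigenvalue is a diabolic point if it has two independent eigenfunctions, and an EP if it has only one.
Only in the latter case is the pole of $\bm G$ of second order.

\subsection{Excitation factors}

\subsubsection{Excitation matrix}

In this subsection the fields are massless and $\bm V=O(x^{-2})$ at infinity.
Let $\bm\Psi^{\rm in}$ be the matrix solution that behaves as $e^{-i\omega x}\bm I$ at the horizon, and let $\bm\Psi^{\rm up}$ and $\bm\Psi^{\rm down}$ behave as $e^{i\omega x}\bm I$ and $e^{-i\omega x}\bm I$ at infinity.
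For ${\rm Im}\,\omega<0$, the first two are defined by Volterra equations on $\Gamma$ and the third by a Volterra equation on the real axis.
They are therefore analytic in $\omega$ and in the parameters of $\bm V$.
We write
\begin{align}
\bm\Psi^{\rm in}=\bm\Psi^{\rm down}\bm A^{\rm in}+\bm\Psi^{\rm up}\bm A^{\rm out}~,\qquad
\bm R=\bm A^{\rm out}(\bm A^{\rm in})^{-1}~.
\end{align}
The QNMs are the zeros of $\det\bm A^{\rm in}$.
For any two matrix solutions, the Wronskian $\bm\Phi^\rt\bm\Psi'-\bm\Phi'^{\,\rt}\bm\Psi$ is constant.
This implies $\bm R^\rt=\bm R$ and, for $x>x'$,
\begin{align}\label{eq:Green}
\bm G(x,x';\omega)=\frac{1}{2i\omega}\bm\Psi^{\rm up}(x)\left[\bm\Psi^{\rm down}(x')+\bm\Psi^{\rm up}(x')\bm R\right]^\rt~.
\end{align}
The contribution of a simple mode to the response to any source is thus determined by the excitation matrix
\begin{align}\label{eq:Bmat}
\cB_n=\frac{1}{2\omega_n}\Res_{\omega=\omega_n}\bm R~,\qquad
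\Res_{\omega=\omega_n}\bm G=-i\,\bm\Psi^{\rm up}(x)\,\cB_n\,\bm\Psi^{\rm up}(x')^\rt~.
\end{align}
The excitation coefficients computed in Ref.~\cite{TMT2} are entries of the same residue of $\bm G$, up to normalization.

A constant change of basis acts on $\cB_n$ by conjugation, so $\tr\cB_n$ is basis independent.
For uncoupled fields it equals Leaver's factor $A^{\rm out}/(2\omega\,dA^{\rm in}/d\omega)$ of the field that rings.
Each of the two definitions discussed in Ref.~\cite{TMT1} has only one of these two properties.

\subsubsection{Determinant factor}

The factor adopted in Ref.~\cite{TMT1} can be written as
\begin{align}\label{eq:Bdet}
B^{\det}_n=\frac{i}{(2i\omega_n)^N}\Res_{\omega=\omega_n}\det\bm R~.
\end{align}
Suppose that $\det\bm A^{\rm in}$ has exactly two zeros $\omega_+\neq\omega_-$ in a small disc, so that $\det\bm A^{\rm in}=(\omega-\omega_+)(\omega-\omega_-)w(\omega)$ with $w$ analytic and nonzero.
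Then
\begin{align}\label{eq:Bdet2}
B^{\det}_\pm=\pm\frac{F(\omega_\pm)}{\omega_+-\omega_-}~,\qquad F=\frac{i\det\bm A^{\rm out}}{(2i\omega)^Nw}~.
\end{align}
Unless $\det\bm A^{\rm out}$ happens to vanish, $B^{\det}_\pm$ diverge with opposite signs whenever two frequencies meet.
This happens even for two fields that do not interact at all.
In that case the divergence is the pole of the extra factor $A^{\rm out}/A^{\rm in}$ of the other field, which was noted in Ref.~\cite{TMT1} to survive in the decoupling limit.
A peak of $B^{\det}$ therefore shows that two frequencies are close, but it does not show that a mode is amplified.

\section{Application: Einstein-Maxwell-axion system}\label{sec:app}

We add a mass term to the action studied in Ref.~\cite{TMT1}:
\begin{align}
S=\frac{1}{4\pi}\int d^4x\sqrt{-g}\left[\frac R4-\frac14F_{\mu\nu}F^{\mu\nu}-\frac12(\partial\phi)^2-\frac12m_a^2\phi^2-\frac14\ga\phi F_{\mu\nu}\tilde F^{\mu\nu}\right]~.
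\end{align}

\subsection{Black hole background and master equations}

The RN BH with $f=1-2M/r+Q^2/r^2$ and $\phi=0$ is a solution for any $m_a$.
We take $\ga,Q>0$ without loss of generality, measure lengths in units of $M$, and define, for $l\geq2$,
\begin{align}
L=l(l+1)~,\qquad \mu=\sqrt{L-2}~,\qquad k=\sqrt L\,\ga\frac QM~,\qquad \nu=(m_aM)^2~.
\end{align}
The axial equations for the metric, electromagnetic, and axion variables $(h^{\rm odd},u_4,\psi)$ are given in Refs.~\cite{Boskovic,TMT1}.
Since $\phi$ vanishes on the background, the mass only adds $f\nu$ to the potential of $\psi$.
In terms of $\vec\Psi=(\mu h^{\rm odd}/4,\,u_4,\,\psi/\sqrt L)^\rt$, the equations take the symmetric form~\eqref{eq:master} with $dx=dr/f$ and
\begin{align}\label{eq:V}
\bm V=f\left(\frac{L}{r^2}\bm I+\frac{\bm\Lambda}{r^3}+\frac{Q^2\bm C}{r^4}+\nu\bm P\right)~,\qquad
\bm\Lambda=\begin{pmatrix}-6&-2\mu Q&0\\-2\mu Q&0&-k\\0&-k&2\end{pmatrix}~,
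\end{align}
where $\bm C={\rm diag}(4,4,-2)$ and $\bm P={\rm diag}(0,0,1)$.

We regard $(Q,k,\nu)$ as independent parameters, so that small $Q$ at fixed $k$ means large $\ga$.
In App.~\ref{app:analytic} we show that $\bm V$ is bounded on $\Gamma$ and analytic in these parameters for small $Q$, and that $r(x)$ depends on the charge only through $Q^2$.
Analytic perturbation theory~\cite{Kato} therefore applies to $\cH$.
All error estimates below are for fixed $l$ and a fixed overtone.

\subsection{Quasinormal modes}

\subsubsection{Reduction to a single equation}

Let $\nu=0$.
Up to an operator of norm $O(Q^2)$, $\cH$ equals the operator $\cH_\Lambda$ obtained by dropping $\bm C$ and using the Schwarzschild functions $f$ and $r(x)$, while keeping $\bm\Lambda$ exact.
A constant real rotation diagonalizes $\bm\Lambda$.
It turns $\cH_\Lambda$ into the direct sum of three Regge-Wheeler-type operators
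\begin{align}\label{eq:hbeta}
h_\beta=-\frac{d^2}{dx^2}+\left(1-\frac2r\right)\left(\frac L{r^2}+\frac\beta{r^3}\right)~,
\end{align}
in which $\beta$ runs over the three real roots $\beta_i$ of
\begin{align}\label{eq:cubic}
(\beta+6)(\beta^2-2\beta-k^2)=4\mu^2Q^2(\beta-2)~.
\end{align}
At $Q=0$ the roots are $-6$, $1-\sqrt{1+k^2}$, and $1+\sqrt{1+k^2}$.
They belong to the gravity-led, EM-led, and axion-led modes, respectively.

Fix $k=k_*$ and one of these roots $\beta_*$.
Let $\omega_*$ be a simple QNM of $h_{\beta_*}$ that is not a QNM for any root different from $\beta_*$, and let $\Omega(\beta)$ be its continuation in $\beta$.
For $(Q,k)$ near $(0,k_*)$ and $E$ near $\omega_*^2$, the direct sum structure gives
\begin{align}
\|(E-\cH_\Lambda)^{-1}\|\leq\frac{\rm const}{\min_i|E-\Omega(\beta_i)^2|}~,
\end{align}
where the minimum is over the roots near $\beta_*$.
By the Neumann series, $\cH_\Lambda+\tau(\cH-\cH_\Lambda)$ with $0\leq\tau\leq1$ has no eigenvalue in this neighborhood outside discs of radius $O(Q^2)$ around the points $\Omega(\beta_i)^2$.
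Multiplicities are conserved as $\tau$ varies, and hence
\begin{align}\label{eq:curve}
\omega_i=\Omega(\beta_i)+O(Q^2)~.
\end{align}
The estimate is uniform even where two roots approach each other.
It explains why the three branches of each overtone were seen to move along a single curve~\cite{TMT1}: that curve is $\Omega(\beta)$ for real $\beta$.

At $Q=0$, two roots coincide only if $\sqrt{1+k^2}=7$, that is, at
\begin{align}\label{eq:position}
\ga\frac QM=y_0\equiv\sqrt{\frac{48}{l(l+1)}}~.
\end{align}
There the whole EM-led spectrum coincides with the gravitational one, so all overtones cross together.
For $l=2$ we have $y_0=2\sqrt2$, which is the value $2.8284$ of Ref.~\cite{TMT1}.
Near this point the smallest eigenvalue of $\bm\Lambda$ is close to $-6$ and $L-6/r\geq3$ for $r\geq2$.
The potential is thus positive, and the multipole under consideration has no growing mode.

\subsubsection{Two-mode reduction at the crossing}

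We now restore the axion mass and study a neighborhood of the point~\eqref{eq:position}.
We introduce
\begin{align}
\delta=7-\sqrt{1+k^2}~,\qquad b=\frac{4\mu Q}{\sqrt7}~,\qquad \epsilon=|\delta|+|Q|+|\nu|~.
\end{align}
At $\epsilon=0$ the eigenvectors of $\bm\Lambda$ are
\begin{align}
\vec n_1=(1,0,0)^\rt~,\qquad \vec n_2=\frac{(0,2,\sqrt3)^\rt}{\sqrt7}~,\qquad \vec n_3=\frac{(0,-\sqrt3,2)^\rt}{\sqrt7}~,
\end{align}
with eigenvalues $-6$, $-6$, and $8$.

Let $\omega_0$, with ${\rm Re}\,\omega_0>0$, be any axial QNM of the Schwarzschild BH, that is, a QNM of $h_{-6}$.
If it is simple, we normalize its mode function by $(\varphi,\varphi)=1$ and define
\begin{align}\label{eq:J}
J_j=(\varphi,f r^{-j}\varphi)~,\qquad \Omega'=\left.\frac{d\Omega}{d\beta}\right|_{\beta=-6}=\frac{J_3}{2\omega_0}~,\qquad \rho=\frac{J_0}{J_3}~.
\end{align}
The number $\rho$ compares the frequency shift caused by a mass with that caused by a change of $\beta$.
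We use the following conditions.
\begin{enumerate}
\item[(i)] $\omega_0$ is a simple QNM of $h_{-6}$ and is not a QNM of $h_8$.
\item[(ii)] $J_3\neq0$.
\item[(iii)] ${\rm Im}\,\rho\neq0$.
\end{enumerate}
Appendix~\ref{app:large} proves that, for each overtone number $n$, all three hold for every sufficiently large $l$.
The fundamental $l=2$ mode is discussed in Sec.~\ref{sec:l2}.
Condition (iii) is needed only in Sec.~\ref{sec:EP}.

By (i), $\omega_0^2$ is an isolated eigenvalue of $\cH$ at $\epsilon=0$, of algebraic multiplicity two, with eigenfunctions $\vec n_1\varphi$ and $\vec n_2\varphi$.
Let $\Pi$ be the spectral projection onto the eigenvalues of $\cH$ inside a small fixed circle around it.
For small $\epsilon$, $\Pi$ is analytic in $(\delta,Q,\nu)$, symmetric, and of rank two.
For $a,a'\in\{1,2\}$, we set
\begin{align}
\vec v_a=\Pi\,\vec n_a\varphi~,\qquad O_{aa'}=(\vec v_a,\vec v_{a'})~,\qquad
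\vec\chi_a=\sum_{a'}\vec v_{a'}(\bm O^{-1/2})_{a'a}~,\qquad K_{aa'}=(\vec\chi_a,\cH\vec\chi_{a'})~.
\end{align}
Since $\bm O=\bm I$ at $\epsilon=0$, all of these are analytic, and $(\vec\chi_a,\vec\chi_{a'})=\delta_{aa'}$.
The symmetric matrix $\bm K$ represents $\cH$ on the range of $\Pi$.
With $\bm\chi=(\vec\chi_1,\vec\chi_2)$, we therefore have the exact relation
\begin{align}\label{eq:Gred}
\bm G(x,x';\omega)=\bm\chi(x)\,(\omega^2-\bm K)^{-1}\bm\chi(x')^\rt+(\text{analytic near }\omega_0)~.
\end{align}

Two properties fix the form of $\bm K$.
First, at fixed $k$ and $\nu$, the reflection $Q\to-Q$ is equivalent to conjugating $\cH$ by ${\rm diag}(-1,1,1)$.
This matrix reverses $\vec n_1$ and preserves $\vec n_2$.
Hence $K_{11}$ and $K_{22}$ are even in $Q$, and $K_{12}$ is odd.

Second, at $\epsilon=0$ the first variation of $K_{aa'}$ is the matrix element of the first variation of $\bm V$ between $\vec n_a\varphi$ and $\vec n_{a'}\varphi$.
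The terms with variations of $\vec\chi$ add up to $\omega_0^2$ times the variation of $(\vec\chi_a,\vec\chi_{a'})$, which is zero.
From Eq.~\eqref{eq:V},
\begin{align}
\vec n_1^\rt\bm\Lambda\vec n_1=-6~,\quad
\vec n_1^\rt\bm\Lambda\vec n_2=-b~,\quad
\vec n_2^\rt\bm\Lambda\vec n_2=-6+\delta+O(\delta^2)~,\quad
\vec n_2^\rt\bm P\vec n_2=\frac37~,\quad \bm P\vec n_1=0~,
\end{align}
so that
\begin{align}\label{eq:K1}
\bm K=\omega_0^2\bm I+J_3\begin{pmatrix}0&-b\\-b&\delta+\frac37\rho\nu\end{pmatrix}+O(\epsilon^2)~.
\end{align}

Because $K_{12}$ is odd in $Q$, the ratio $\mathcal C=-K_{12}/b$ is analytic.
It equals $J_3+O(\epsilon)$, which is nonzero by (ii).
Defining $D=(K_{22}-K_{11})/(2\mathcal C)$ and $\bar E=\tr\bm K/2$, we arrive at
\begin{align}\label{eq:normal}
\bm K=\bar E\bm I+\mathcal C\bm Z~,\qquad \bm Z=\begin{pmatrix}-D&-b\\-b&D\end{pmatrix}~,\qquad
D=\frac\delta2+\frac3{14}\rho\nu+O(\epsilon^2)~.
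\end{align}
This form is exact, with $D$ analytic in $(\delta,Q^2,\nu)$ and $b$ real.
The two frequencies and their residues are
\begin{align}\label{eq:pm}
\omega_\pm^2=\bar E\pm\mathcal C\Delta~,\qquad
\Res_{\omega=\omega_\pm}\bm G=\frac{\bm\chi(x)\,\bm p_\pm\,\bm\chi(x')^\rt}{2\omega_\pm}~,\qquad
\bm p_\pm=\frac12\left(\bm I\pm\frac{\bm Z}{\Delta}\right)~,\qquad \Delta^2=D^2+b^2~.
\end{align}
Since $\bm\chi$ is regular, any amplification must come from the projectors, whose norm is given by
\begin{align}\label{eq:Petermann}
\tr(\bm p_\pm^\dagger\bm p_\pm)=\frac12+\frac{|D|^2+b^2}{2|D^2+b^2|}~.
\end{align}
This equals one whenever $D$ is real, however small the gap is.
For $b\neq0$ it diverges only at $D=\pm ib$.

\subsection{Excitation factors for a massless axion}\label{sec:massless}

For $\nu=0$, Eq.~\eqref{eq:normal} gives $D=\delta/2+O(\epsilon^2)$.
The quantity $\delta^2+4b^2$ is bounded below by a positive multiple of $\epsilon^2$, and therefore
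\begin{align}\label{eq:Delta0}
\Delta^2=\tfrac14(\delta^2+4b^2)\,[1+O(\epsilon)]~.
\end{align}
The only degeneracy in the neighborhood is thus at $\epsilon=0$, where there are two independent eigenfunctions.
With $y=\ga Q/M$, we have $\delta=-(4\sqrt{3L}/7)(y-y_0)+O((y-y_0)^2)$, and Eq.~\eqref{eq:pm} yields
\begin{align}\label{eq:gap}
\omega_+-\omega_-=\frac{4\sqrt{3L}}7\,\Omega'\sqrt{(y-y_0)^2+\gamma^2}\;[1+O(\epsilon)]~,\qquad
\gamma=2\sqrt{\frac73}\,\frac{\mu}{\sqrt L}\,Q~.
\end{align}
To leading order, the minimal gap is $8\mu|\Omega'|Q/\sqrt7$, and the width $\gamma$ is the same for all overtones.
The splitting has the fixed phase of $\Omega'$, which is why the real and imaginary parts repel together.
This is the phase alignment that was assumed in the two-level model of Ref.~\cite{TMT1}.

Next we evaluate the residues.
By Eq.~\eqref{eq:Delta0}, $\bm p_\pm$ differ by $O(\epsilon)$ from the projectors onto the eigenvectors of the real matrix $\left(\begin{smallmatrix}0&-b\\-b&\delta\end{smallmatrix}\right)$.
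Moreover, $\vec\chi_a=\vec n_a\varphi+O(\epsilon)$, together with its first derivative, on bounded intervals.
The matrix $\cB_\pm$ is extracted from the residue of $\bm G$ by taking Wronskians with $\bm\Psi^{\rm down}$ in $x$ and $x'$, and $\bm\Psi^{\rm down}$ is analytic in the parameters.
In the basis $(\vec n_1,\vec n_2,\vec n_3)$, we obtain
\begin{align}\label{eq:Bresult}
\cB_\pm=\frac{B^{\rm RW}}{2}\left[\begin{pmatrix}1&0&0\\0&1&0\\0&0&0\end{pmatrix}
\pm\frac1{\sqrt{\delta^2+4b^2}}\begin{pmatrix}-\delta&-2b&0\\-2b&\delta&0\\0&0&0\end{pmatrix}\right]+O(\epsilon)~,
\end{align}
where $B^{\rm RW}$ is Leaver's factor of the Schwarzschild mode $\omega_0$.
We have thus established the first result.

\medskip
\noindent\textbf{Result 1.}
\textit{Assume (i) and (ii), and let $m_a=0$.
The crossing at $Q\to0$, $\ga Q/M=y_0$ is a diabolic point, and there is no EP near it.
For small $Q\neq0$ the two modes are simple, with splitting~\eqref{eq:gap} and excitation matrices~\eqref{eq:Bresult}.
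In particular, these matrices are bounded uniformly in $Q$, and $\tr\cB_\pm=B^{\rm RW}+O(\epsilon)$ throughout the crossing.}
\medskip

The resonance therefore redistributes a fixed amplitude.
The gravitational entry $B^{\rm RW}$ passes from one mode to the other, which is the exchange of character seen in Ref.~\cite{TMT2}.
The off-diagonal entries, which convert gravitational waves into photons and axions, do have a peak.
Its leading-order height is $|B^{\rm RW}|/2$ and does not grow as $Q\to0$.

We can also derive the behavior of the determinant factor.
At $\epsilon=0$ we have $\det\bm R=R_{-6}^2R_8$, where $R_\beta$ is the reflection amplitude of $h_\beta$ and $R_{-6}\simeq2\omega_0B^{\rm RW}/(\omega-\omega_0)$.
By (i), $\det\bm A^{\rm in}$ has a double zero at $\omega_0$, which splits into $\omega_\pm$.
The function $F$ in Eq.~\eqref{eq:Bdet2} is analytic in the parameters, and $\omega_+-\omega_-$ is of exact order $\epsilon$.
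Hence
\begin{align}\label{eq:Bdetresult}
B^{\det}_\pm=\mp\frac{(B^{\rm RW})^2R_8(\omega_0)}{2\omega_0(\omega_+-\omega_-)}+O(1)~.
\end{align}
Provided that $R_8(\omega_0)\neq0$, Eqs.~\eqref{eq:gap} and \eqref{eq:Bdetresult} reproduce the point symmetry, the square-root Lorentzian profile, and the $1/Q$ peak found in Ref.~\cite{TMT1}.
The height of that peak is proportional to the reflection amplitude of the third channel, which takes no part in the crossing.

\subsection{Exceptional points for a massive axion}\label{sec:EP}

The massless crossing is diabolic because, to first order, the detuning and the coupling enter Eq.~\eqref{eq:V} with the same radial profile $f/r^3$.
A mass has a different profile and, under (iii), gives $D$ an imaginary part.

We fix $m_a>0$ and put $\tau=1/\ga$.
The mass and charge of the BH are then equivalent to $(\delta,\nu)$ through
\begin{align}\label{eq:MQ}
M=\frac{\sqrt\nu}{m_a}~,\qquad \frac QM=\tau\sqrt{\frac{(7-\delta)^2-1}{L}}~.
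\end{align}
By Eq.~\eqref{eq:pm}, the two frequencies coincide if and only if
\begin{align}\label{eq:EPcond}
\mathcal F_\sigma(\delta,\nu,\tau)\equiv D-i\sigma b=0
\end{align}
for $\sigma=1$ or $\sigma=-1$, with the charge given by Eq.~\eqref{eq:MQ}.
The function $\mathcal F_\sigma$ is analytic and vanishes at the origin, where
\begin{align}
\partial_\delta\mathcal F_\sigma=\frac12~,\qquad \partial_\nu\mathcal F_\sigma=\frac{3\rho}{14}~,\qquad
\frac{\partial({\rm Re}\,\mathcal F_\sigma,{\rm Im}\,\mathcal F_\sigma)}{\partial(\delta,\nu)}=\frac3{28}\,{\rm Im}\,\rho\neq0~.
\end{align}
The implicit function theorem gives, for each $\sigma$ and all small $\tau$, a unique real solution $(\delta,\nu)$ in a fixed neighborhood of the origin.
It is analytic in $\tau$ and satisfies
\begin{align}\label{eq:EPsol}
\nu=\frac{14\,\sigma b}{3\,{\rm Im}\,\rho}+O(\tau^2)~,\qquad
\delta=-\frac37\,\nu\,{\rm Re}\,\rho+O(\tau^2)~,\qquad
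b=16\sqrt{\frac37}\,\frac{\mu\,\tau}{\sqrt L}+O(\tau^2)~.
\end{align}
Exactly one of the two signs, $\sigma={\rm sgn}({\rm Im}\,\rho)$, gives $\nu>0$ and hence a physical BH.

At this solution $b\neq0$, so that $\bm Z\neq0$ while $\bm Z^2=0$.
Thus $\bm K$ is a Jordan block, and the singular part of Eq.~\eqref{eq:Gred} becomes
\begin{align}\label{eq:double}
\bm\chi(x)\left[\frac{\bm I}{\omega^2-\omega_{\rm EP}^2}+\frac{\mathcal C\bm Z}{(\omega^2-\omega_{\rm EP}^2)^2}\right]\bm\chi(x')^\rt~.
\end{align}
In the purely gravitational component $G_{11}$, the coefficient of the double pole is $-i\sigma bJ_3[\varphi(x)\varphi(x')+O(\tau)]$, which does not vanish.
The frequency follows from $\omega_{\rm EP}^2=\bar E=K_{11}+\mathcal CD$ and Eq.~\eqref{eq:K1}.
Restoring $M$, we obtain the second result.

\medskip
\noindent\textbf{Result 2.}
\textit{Assume (i)--(iii).
There is a constant $g_0$, depending only on the mode $\omega_0$, such that the following holds for every $\ga>g_0$ and every $m_a>0$.
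Among the RN BHs with $(\ga Q/M,\,m_aM)$ in a fixed neighborhood of $(y_0,0)$, there is exactly one at which the gravity-led and EM-led modes near $\omega_0$ coincide.
The degeneracy is an EP, and it is located at}
\begin{align}
(m_aM)^2&=32\sqrt{\frac73}\,\frac{\mu}{\sqrt L\,|{\rm Im}\,\rho|}\,\frac1{\ga}+O(\ga^{-2})~,\label{eq:EPM}\\
\ga\frac QM&=\sqrt{\frac{48}L}+\frac{\sqrt3\,{\rm Re}\,\rho}{4\sqrt L}\,(m_aM)^2+O(\ga^{-2})~,\label{eq:EPQ}\\
M\omega_{\rm EP}&=\omega_0+16i\sigma\sqrt{\frac37}\,\frac{\mu\,\Omega'}{\sqrt L}\,\frac1{\ga}+O(\ga^{-2})~.\label{eq:EPw}
\end{align}
\textit{For each overtone number, the assumptions hold for all sufficiently large $l$.}
\medskip

Near this BH, $\Delta^2=\mathcal F_\sigma\mathcal F_{-\sigma}$ with $\mathcal F_{-\sigma}\neq0$.
Since its Jacobian is nonzero, $\mathcal F_\sigma$ is a local complex coordinate on the $(M,Q)$ plane.
It follows that one loop around the EP interchanges the two modes.
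By Eq.~\eqref{eq:Petermann}, the residues of $\bm G$ diverge as the inverse square root of the distance from the EP.
Along a straight line passing close to it, their leading behavior is therefore the quarter-power Lorentzian of the Kerr resonance~\cite{Motohashi}.

\subsection{Waveform}

The pair contributes to the retarded Green's matrix in the time domain the term
\begin{align}\label{eq:time}
\bm{\mathcal G}(t)=\frac1{2\pi}\oint d\omega\,e^{-i\omega t}\bm G
=\frac i2\,\bm\chi(x)\,\bm K^{-1/2}e^{-it\sqrt{\bm K}}\,\bm\chi(x')^\rt~,
\end{align}
together with its complex conjugate.
The integral runs counterclockwise over a fixed circle around $\omega_0$ of radius less than $|{\rm Im}\,\omega_0|/2$.
With $\bar\omega=(\omega_++\omega_-)/2$ and $\zeta=\mathcal C/(2\bar\omega)=\Omega'+O(\epsilon)$, we have $\sqrt{\bm K}=\bar\omega\bm I+\zeta\bm Z$, and so
\begin{align}\label{eq:evol}
e^{-it\sqrt{\bm K}}=e^{-i\bar\omega t}\left[\cos(\zeta\Delta t)\,\bm I-i\,\frac{\sin(\zeta\Delta t)}{\Delta}\,\bm Z\right]~.
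\end{align}

For $|\zeta\Delta t|\ll1$, the off-diagonal entry is approximately $i\zeta b\,t\,e^{-i\bar\omega t}$, whether or not an EP is nearby.
This accounts for the slower decay found in the conversion channels in Ref.~\cite{TMT2}, and it shows that such a decay does not imply an EP.

The component $\mathcal G_{11}$ is analytic in the parameters and even in $Q$.
At $Q=0$ the metric variable decouples, so $\mathcal G_{11}$ equals its Schwarzschild value for all $\delta$ and $\nu$.
Cauchy's estimate in $Q$, applied to the contour integral in Eq.~\eqref{eq:time}, gives
\begin{align}\label{eq:bound}
|\mathcal G_{11}(t)-\mathcal G_{11}^{\rm Sch}(t)|\leq{\rm const}\times Q^2e^{-|{\rm Im}\,\omega_0|t/2}~,\qquad t\geq0~,
\end{align}
for $x,x'$ in a bounded interval.
The constant is uniform in $\delta$ and $\nu$, so the bound also holds at the EP, where the two divergent residues do cancel.

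\subsection{The fundamental quadrupole mode}\label{sec:l2}

For $l=2$ and $n=0$, where $\omega_0\simeq0.37367-0.08896\,i$, we rely on published numerical results for conditions (i)--(iii).
In the parametrized formalism~\cite{Cardoso}, a correction $(f/r_H^2)\alpha_j(r_H/r)^j$ to the potential shifts this simple mode by $\alpha_je_j$, where $r_H=2M$.
The values in Refs.~\cite{Cardoso,Hirano} are
\begin{align}
r_He_0=0.247252+0.092643\,i~,\qquad r_He_3=0.058491-0.003718\,i~.
\end{align}
Comparing with Eq.~\eqref{eq:J}, we find
\begin{align}
\Omega'=\frac{r_He_3}4\simeq0.01462-0.00093\,i~,\qquad \rho=\frac{8e_0}{e_3}\simeq32.88+14.76\,i~,
\end{align}
so (ii) and (iii) hold with a wide margin.
The second part of (i) says that no axion-led mode takes part in the crossing, in agreement with the spectra of Refs.~\cite{TMT1,TMT2}.

For a massless axion, Eq.~\eqref{eq:gap} then gives the width $\gamma\simeq2.49\,Q/M$ and the minimal gap $M|\omega_+-\omega_-|\simeq0.0886\,Q/M$.
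For a massive axion, Eqs.~\eqref{eq:EPM}--\eqref{eq:EPw} become
\begin{align}\label{eq:l2}
(m_aM)^2\simeq\frac{2.70}{\ga}~,\qquad
\ga\frac QM\simeq2\sqrt2+\frac{15.7}{\ga}~,\qquad
M\omega_{\rm EP}\simeq\omega_0+\frac{0.008+0.125\,i}{\ga}~,
\end{align}
with errors of order $\ga^{-2}$.

\section{Conclusions}\label{sec:conc}

We have given an analytic theory of the QNM resonance in the EMA system at small charge.
For a massless axion, the frequencies are those of a single Regge-Wheeler-type equation evaluated at the roots of a cubic, up to $O(Q^2)$.
This fixes the position, width, and gap of the avoided crossing for every multipole and overtone satisfying (i) and (ii).
The crossing is diabolic: the modes exchange their gravitational content and convert one field into another, but their excitation matrices stay bounded.
The determinant factor diverges nonetheless, so the residue of the Green's matrix, or $\tr\cB_n$, is the appropriate test of amplification in coupled systems.

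A nonzero axion mass produces a true EP between the gravity-led and EM-led modes.
For every sufficiently large coupling, it occurs at a locally unique RN BH with $Q/M\propto1/\ga$ and $m_aM\propto1/\sqrt{\ga}$ to leading order.
At large multipoles the proof uses no numerical input, and it includes the fundamental modes.
For the fundamental quadrupole mode it uses the published data quoted in Sec.~\ref{sec:l2}.

The analysis is restricted to small $Q/M$.
We have not estimated the constant $g_0$, and we have not excluded EPs of the massless theory at larger charge.
Following the EP to moderate couplings, starting from Eq.~\eqref{eq:l2}, and including magnetic charge or rotation are natural next steps.

\appendix

\section{Analytic dependence on the parameters}\label{app:analytic}

For $M=1$ we take the tortoise coordinate to be
\begin{align}
x=r+\frac{r_+^2}{r_+-r_-}\ln(r-r_+)-\frac{r_-^2}{r_+-r_-}\ln(r-r_-)~,\qquad r_\pm=1\pm\sqrt{1-Q^2}~.
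\end{align}
We invert this relation for small complex $Q^2$ in three regions.

Near the horizon, let $\kappa=(r_+-r_-)/(2r_+^2)$.
Then $e^{2\kappa x}$ equals $r-r_+$ times a function that is analytic and nonzero at $r=r_+$.
Hence $r-r_+$ is an analytic function of $(e^{2\kappa x},Q^2)$ that vanishes with its first argument.
Since $\kappa$ is close to $1/4$ and $\theta<\pi/2$, the factor $e^{2\kappa x}$ decays exponentially along the left ray of $\Gamma$.

At large $r$, we have $x=r+2\ln r+O(1/r)$, with a remainder that is analytic in $(1/r,Q^2)$.
For $|x|$ large and ${\rm Re}\,x>0$, the contraction principle gives a solution $r=x+O(\ln|x|)$ that is analytic in $(x,Q^2)$.

In a neighborhood of the remaining compact real interval, $dx/dr=1/f\neq0$ and the inverse function theorem applies.

Thus $1/r$ and $f$ are uniformly bounded on $\Gamma$ and analytic in $Q^2$ at each point.
By Cauchy's estimates they are analytic in $Q^2$ in the supremum norm.
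Equation~\eqref{eq:V} is polynomial in $1/r$, $f$, $Q$, $k$, and $\nu$, so $\cH$ is a fixed operator plus a bounded analytic perturbation.
The same three regions show that, at $Q=0$, $1/r$ and $f$ are analytic and bounded in a double sector of small opening angle around the real axis, with vertex at any given real point.

\section{Nondegeneracy conditions at large multipoles}\label{app:large}

Here we prove (i)--(iii) for fixed $n$ and large $l$.
The leading frequencies are the known barrier-top resonances~\cite{Briet,SaBarreto}.
We include the argument because we also need the spectral projections.

Put $\eta=L^{-1/2}$ and $U=f/r^2$ on Schwarzschild, and let $\beta\in[-6,8]$.
The function $U$ is monotonic on each side of its maximum $U_0=1/27$, which is attained at $r=3$, $x=x_0$.
There $U''=-2\lambda^2$ with $\lambda=1/27$.
We use the straight contour $z=x_0+e^{i\theta}s$, $s\in\mathbb R$, with $\theta$ small.
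For modes with $-\theta<\arg\omega<0$, the frequencies, the multiplicities, and the integrals $J_j$ are unchanged by this deformation of $\Gamma$.

By App.~\ref{app:analytic}, $U(z)-U_0$ is analytic in $\theta$ near zero and bounded by a multiple of $\min(s^2,1)$.
Expanding in $\theta$, we obtain
\begin{align}\label{eq:coercive}
-{\rm Im}\left[e^{i\theta}(U(z)-U_0)\right]
=\theta\left[U_0-U(x_0+s)-sU'(x_0+s)\right]+O\!\left(\theta^2\min(s^2,1)\right)\geq c_1\min(s^2,1)~,
\end{align}
with $c_1>0$, once $\theta>0$ is fixed sufficiently small.
The inequality uses $sU'(x_0+s)\leq0$ and the nondegeneracy of the maximum.

With $s=\sqrt\eta\,\xi$, we define
\begin{align}
T_\eta=\eta\,(h_\beta-LU_0)=-e^{-2i\theta}\partial_\xi^2+\frac{U-U_0}\eta+\eta\beta\frac f{r^3}~,\qquad
T_0=-e^{-2i\theta}\partial_\xi^2-\lambda^2e^{2i\theta}\xi^2~.
\end{align}
The coefficients of $T_\eta$ converge locally uniformly to those of $T_0$.
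For $\mathcal T_\eta=ie^{i\theta}T_\eta+1$ and small $\eta$, Eq.~\eqref{eq:coercive} gives, in the usual inner product of $L^2(\mathbb R)$,
\begin{align}\label{eq:form}
{\rm Re}\,\langle u,\mathcal T_\eta u\rangle\geq\sin\theta\,\|u'\|^2+c_1\int d\xi\,\min(\xi^2,\eta^{-1})|u|^2+\frac12\|u\|^2~.
\end{align}
Hence $\mathcal T_\eta$ is invertible.
The operator $\mathcal T_0=ie^{i\theta}T_0+1$ obeys the same bound with weight $\xi^2$ and has a compact inverse.

Let $v_\eta$ converge weakly to $v$ along a sequence $\eta\to0$, with $\beta$ allowed to vary along the sequence.
By Eq.~\eqref{eq:form}, the functions $u_\eta=\mathcal T_\eta^{-1}v_\eta$ have bounded derivatives in $L^2$ and uniformly small tails, so they are precompact in $L^2$.
Every limit $u$ satisfies $u',\xi u\in L^2$ and $\mathcal T_0u=v$.
Thus $u_\eta\to\mathcal T_0^{-1}v$ strongly.
Because $\mathcal T_0^{-1}$ is compact, this implies $\|\mathcal T_\eta^{-1}-\mathcal T_0^{-1}\|\to0$, uniformly in $\beta$.

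The rotated oscillator $T_0$ has the simple eigenvalues $-i\lambda(2n+1)$ and no other spectrum~\cite{Davies}.
Norm-resolvent convergence implies convergence of isolated eigenvalues, with multiplicity, and of their projections~\cite{Kato}.
For large $l$, the operator $h_\beta$ therefore has exactly one eigenvalue in the disc of radius $\sqrt L/27$ around $[L-i(2n+1)\sqrt L]/27$.
It is simple and satisfies
\begin{align}\label{eq:En}
E_n(\beta)=\frac{L-i(2n+1)\sqrt L}{27}+o(\sqrt L)~.
\end{align}
Its projection $\pi_\eta$ converges in norm to a projection of rank one.
In the variable $\xi$, multiplication by $fr^{-j}$ is bounded and converges strongly to its value at $r=3$.
Consequently, uniformly in $\beta$,
\begin{align}\label{eq:Jlim}
J_j(\beta)=\tr(\pi_\eta fr^{-j})\to3^{-j-1}~.
\end{align}

In particular $J_3\to1/81$, which proves (ii).
Since $dE_n/d\beta=J_3(\beta)$, we also have $E_n(8)-E_n(-6)\to14/81$.
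As $E_n(8)$ is the only eigenvalue of $h_8$ in the disc, this proves (i).

Finally, let $\beta=-6$ and let $V$ be the potential of $h_{-6}$.
The square of the mode function obeys $(\varphi^2)'''=4(V-\omega_0^2)(\varphi^2)'+2V'\varphi^2$.
Multiplying by $r$ and integrating by parts along the contour gives
\begin{align}
\int dz\,\varphi^2\left[r'''-4(V-\omega_0^2)r'-2V'r\right]=0~.
\end{align}
With $r'=f$ and $r'''=f(-4/r^3+12/r^4)$, this becomes
\begin{align}
\omega_0^2J_0=(L+4)J_3-15J_4~,
\end{align}
which is one of Kimura's recursion relations~\cite{Kimura}.
By Eq.~\eqref{eq:Jlim}, $J_4/J_3$ is bounded, so $\rho=[L+O(1)]/\omega_0^2$.
Inserting Eq.~\eqref{eq:En}, we obtain
\begin{align}
\rho=27+\frac{27i\,(2n+1)}{\sqrt L}+o(L^{-1/2})~.
\end{align}
Thus ${\rm Im}\,\rho>0$ for all sufficiently large $l$, which proves (iii).

\begin{thebibliography}{99}
\bibitem{LIGO} B.~P.~Abbott {\it et al.}, Phys. Rev. Lett. {\bf 116}, 061102 (2016).
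\bibitem{Review} E.~Berti {\it et al.}, ``Black hole spectroscopy: from theory to experiment,'' arXiv:2505.23895.
\bibitem{Leaver} E.~W.~Leaver, Phys. Rev. D {\bf 34}, 384 (1986).
\bibitem{BertiCardoso} E.~Berti and V.~Cardoso, Phys. Rev. D {\bf 74}, 104020 (2006).
\bibitem{Motohashi} H.~Motohashi, ``Resonant excitation of quasinormal modes of black holes,'' arXiv:2407.15191.
\bibitem{Yang} Y.~Yang, E.~Berti, and N.~Franchini, ``Black hole quasinormal mode resonances,'' arXiv:2504.06072.
\bibitem{PanossoMacedo} R.~Panosso Macedo, T.~Katagiri, K.~Kubota, and H.~Motohashi, ``Exceptional points and resonance in black hole ringdown,'' arXiv:2512.02110.
\bibitem{Cavalcante} J.~P.~Cavalcante, M.~Richartz, and B.~Carneiro da Cunha, Phys. Rev. Lett. {\bf 133}, 261401 (2024).
\bibitem{Cheng} L.~Cheng, X.~Guo, Y.~Li, J.~Tao, and P.~Wang, ``Exceptional points in quasinormal spectra of hairy black holes,'' arXiv:2603.22261.
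\bibitem{ZhaoZi} J.-K.~Zhao and T.~Zi, ``Excitation factors and exceptional points of Kerr--Newman quasinormal modes,'' arXiv:2611.05201.
\bibitem{Destounis} K.~Destounis, ``Black-hole ringdown at an exceptional point,'' arXiv:2611.10661.
\bibitem{TMT1} T.~Takahashi, H.~Motohashi, and K.~Takahashi, ``Resonance of black hole quasinormal modes in coupled systems,'' arXiv:2505.03883.
\bibitem{TMT2} T.~Takahashi, H.~Motohashi, and K.~Takahashi, ``Avoided crossings and resonances in black hole ringdown with coupled fields: A case study of the Einstein-Maxwell-axion system,'' arXiv:2609.34401.
\bibitem{Dyonic1} J.~Zhao, A.~De Felice, and S.~Tsujikawa, ``Quasinormal modes of dyonic axion black holes with nonlinear electrodynamics,'' arXiv:2611.18117.
\bibitem{Dyonic2} ``Overtone excitation and ringdown of dyonic axion black holes,'' arXiv:2612.26662.
\bibitem{Macedo} C.~F.~B.~Macedo, O.~R.~de Medeiros, E.~Berti, H.~O.~Silva, and S.~H.~V\"olkel, ``Black hole quasinormal mode excitation and mixing for coupled fields,'' arXiv:2611.05488.
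\bibitem{Jenks} L.~Jenks, H.~Motohashi, K.~Takahashi, T.~Takahashi, and E.~Berti, ``Black hole quasinormal mode resonances and reconnections in coupled systems,'' arXiv:2609.35971.
\bibitem{Moncrief} V.~Moncrief, Phys. Rev. D {\bf 9}, 2707 (1974).
\bibitem{Cardoso} V.~Cardoso, M.~Kimura, A.~Maselli, E.~Berti, C.~F.~B.~Macedo, and R.~McManus, Phys. Rev. D {\bf 99}, 104077 (2019), arXiv:1901.01265.
\bibitem{McManus} R.~McManus, E.~Berti, C.~F.~B.~Macedo, M.~Kimura, A.~Maselli, and V.~Cardoso, Phys. Rev. D {\bf 100}, 044061 (2019), arXiv:1906.05155.
\bibitem{Kimura} M.~Kimura, ``Note on the parametrized black hole quasinormal ringdown formalism,'' arXiv:2001.09613, Eq.~(22).
\bibitem{Hirano} S.~Hirano, M.~Kimura, M.~Yamaguchi, and J.~Zhang, ``Parametrized black hole quasinormal ringdown formalism for higher overtones,'' arXiv:2404.09672, Table~VIII.
\bibitem{Keck} F.~Keck, H.~J.~Korsch, and S.~Mossmann, J. Phys. A {\bf 36}, 2125 (2003).
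\bibitem{Kirillov} O.~N.~Kirillov, A.~A.~Mailybaev, and A.~P.~Seyranian, ``Unfolding of eigenvalue surfaces near a diabolic point due to a complex perturbation,'' arXiv:math-ph/0411006.
\bibitem{AguilarCombes} J.~Aguilar and J.~M.~Combes, Commun. Math. Phys. {\bf 22}, 269 (1971).
\bibitem{Simon} B.~Simon, Phys. Lett. A {\bf 71}, 211 (1979).
\bibitem{Bachelot} A.~Bachelot and A.~Motet-Bachelot, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 59}, 3 (1993).
\bibitem{SaBarreto} A.~S\'a Barreto and M.~Zworski, Math. Res. Lett. {\bf 4}, 103 (1997).
\bibitem{Boskovic} M.~Bo\v{s}kovi\'c, R.~Brito, V.~Cardoso, T.~Ikeda, and H.~Witek, ``Axionic instabilities and new black hole solutions,'' arXiv:1811.04945.
\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chaps.~IV and VII.
\bibitem{Briet} P.~Briet, J.~M.~Combes, and P.~Duclos, Commun. Partial Differ. Equ. {\bf 12}, 201 (1987).
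\bibitem{Davies} E.~B.~Davies, Proc. R. Soc. Lond. A {\bf 455}, 585 (1999).
\end{thebibliography}

\end{document}
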